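\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\MPC}{MPC}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Vl}{\underline{V}}
\newcommand{\Vh}{\overline{V}}
\newcommand{\vl}{\underline{v}}
\setlist[enumerate]{label=(\alph*),itemsep=0.1em,topsep=0.2em}

\title{The Limits of Withholding Verifiable Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the equilibrium outcomes of the finite-action disclosure game of Shishkin, Titova, and Zhang. A distribution of posterior means arises in equilibrium if and only if it is a mean-preserving contraction of the prior and satisfies one further majorization constraint at each of the receiver's cutoffs. The equilibrium action distributions are therefore described by finitely many explicit inequalities. Generically, the sender-preferred laminar partition is unique and recommends action $i$ on at most $\lfloor i/2\rfloor+1$ intervals, and this bound is sharp. We construct an equilibrium that is less informative than all others, and one that is sender-preferred for all payoffs with diminishing returns. Finally, we determine the sender's payoff set, up to its upper endpoint, without assuming finitely many actions or monotone preferences. The endpoint is attained under either assumption, but it need not be attained when both fail.
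\end{abstract}

\section{Introduction}

Suppose a sender can prove any true statement, and every improvement in the receiver's belief earns him a better action. Then the best types in any pool leave it, and everything is revealed \citep{grossman,milgrom}. If the receiver has only a few actions, the best types in a pool may gain nothing by leaving, and information can be withheld in equilibrium.

\citet{stz}, henceforth STZ, study this situation when the receiver's choice among $n$ ordered actions depends on the expected state and the sender prefers higher actions. Their main theorem states that the sender's equilibrium payoffs form a closed interval and that each of them is obtained from a laminar partition of the states. The upper endpoint is the value of a maximization over partitions, which they solve when $n=3$ and when commitment has no value. We ask which outcomes can arise in equilibrium, what the endpoint is in general, and which assumptions the theorem needs. An example shows the form of the answer.

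\paragraph{Example.} A seller knows the quality $\omega$ of his product, which is uniform on $[0,1]$. A buyer purchases nothing or a basic, standard, or premium version (actions $1$ to $4$). She moves up one step at the expected qualities $0.45$, $0.55$, and $0.7$. The seller earns $0$, $9$, $10$, or $11$. Full revelation gives him $5.7$, and commitment gives him $9.5$.

Let $q_i$ be the probability of action $i$ in some equilibrium. A type above $0.55$ can secure at least action $3$ by proving his quality, so only types below $0.55$ sell the basic version. A set of such types with probability $q_2$ has mean at most $0.55-q_2/2$. The buyer requires a mean of at least $0.45$, so $q_2\le0.2$. The types who sell the basic or the standard version lie below $0.7$, and the same reasoning gives
\[
0.45\,q_2+0.55\,q_3\le(q_2+q_3)\Bigl(0.7-\frac{q_2+q_3}{2}\Bigr).
\]
In this way, the types that induce any block of consecutive actions must fit below the next cutoff and have a high enough mean. We show that these necessary conditions are also sufficient. The best distribution that satisfies them is $q=(0.2,0.2,0.2,0.4)$, which is worth $8.2$. It is induced by revealing which of the sets
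\[
B_1=[0,0.2],\quad B_2=[0.35,0.55],\quad B_3=[0.3,0.35]\cup[0.55,0.7],\quad B_4=[0.2,0.3]\cup[0.7,1]
\]
contains the state (Figure~\ref{fig:ex}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=12cm,y=0.5cm]
\draw[|-|] (0,0) node[below]{$0$} -- (1,0) node[below]{$1$};
\foreach \k/\lo/\hi in {1/0/0.2,2/0.35/0.55,3/0.3/0.35,3/0.55/0.7,4/0.2/0.3,4/0.7/1}
  \draw[fill=black!15] (\lo,\k-0.7) rectangle (\hi,\k);
\foreach \x in {0.45,0.55,0.7} \draw[dashed] (\x,4.2) -- (\x,0) node[below]{$\x$};
\foreach \k in {1,...,4} \node[left] at (0,\k-0.35) {$B_{\k}$};
\end{tikzpicture}
\caption{The sender-preferred partition in the example. Dashed lines mark the cutoffs.}
\label{fig:ex}
\end{figure}

Our main result, Theorem~\ref{thm:outcomes}, proves this characterization for every prior and every $n$. It also identifies all equilibrium distributions of posterior means, allowing both players to mix. The main theorem of STZ follows by evaluating the sender's payoff on a compact convex set. Theorem~\ref{thm:dual} expresses the sender's best payoff as the minimum of an explicit convex function of $n$ variables.

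We then describe the extreme equilibria. STZ show that a sender-preferred laminar partition recommends action $i$ on at most $\max\{i-1,1\}$ intervals. Theorem~\ref{thm:structure} shows that $\lfloor i/2\rfloor+1$ intervals suffice, that this number is best possible for every $i\ge3$, and that the partition is generically unique. Theorem~\ref{thm:least} constructs an equilibrium that is less informative than every other. Proposition~\ref{prop:concave} solves the sender's problem for every $n$ under diminishing returns.

Theorem~\ref{thm:general} extends the description of the payoff set to compact action sets and non-monotone preferences. Two examples show what is lost. Laminar partitions no longer suffice once monotonicity is dropped, and a sender-preferred equilibrium may fail to exist once finiteness is dropped as well.

\paragraph{Related literature.} The closest papers are STZ and \citet{tz}. The latter shows that, with finitely many actions, a partition is an equilibrium partition exactly when it is obedient and no type gains by revealing himself. STZ show that such a partition can be replaced by a laminar one, building on \citet{cs}. These results test or transform a given partition. Our inequalities eliminate the partition and are stated in terms of the prior and the cutoffs. \citet{akz} characterize equilibrium payoffs when the sender never gains from full revelation, so that the constraint we study is absent. \citet{gt} study equilibrium selection, and \citet{wz} study disclosure through a mediator.

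Our methods come from linear persuasion and martingale transport. Under commitment, feasibility is a single majorization constraint \citep{gk,kms}, and optimality is certified by a convex price function \citep{kolotilin,dm}. Our price function is convex between cutoffs and may jump down at them. Our uniqueness result uses the genericity condition that \citet{candogan} and STZ use for the commitment problem. The rule by which we build partitions is a version of the shadow construction behind the left-curtain coupling of \citet{bj}. Pooling high states with ever lower ones resembles the nested intervals of \citet{gs} and the negative assortative disclosure of \citet{kcw}.

\section{The Model}\label{sec:model}

We use the game and notation of STZ. The state $\omega\in[0,1]$ has a CDF $F$ with a strictly positive density, and $\mu_F$ is the corresponding measure. The \emph{mean} of a set of states is the conditional expectation of $\omega$ on that set. The sender (he) observes $\omega$ and sends a closed set $m\subseteq[0,1]$ that contains $\omega$. The receiver (she) sees $m$ and picks an action in $N=\{1,\dots,n\}$, where $n\ge2$. There are cutoffs $0=\gamma_1<\dots<\gamma_{n+1}=1$ such that action $i$ is optimal exactly when her posterior mean lies in $A_i=[\gamma_i,\gamma_{i+1}]$. Action $i$ gives the sender $u_i$, where $u_1<\dots<u_n$. Let $v(x)$ and $\vl(x)$ be his highest and lowest payoffs from a best reply to the posterior mean $x$.

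An \emph{equilibrium} consists of Borel mixed strategies and beliefs with four properties. Every type assigns probability one to his best available messages. The receiver's reply to every message is optimal. Her beliefs are a regular conditional distribution of the state given the message. Her belief after any message $m$ is concentrated on $m$.

We write $X$ for the receiver's posterior mean and call its law the \emph{posterior mean distribution} (PMD). Every PMD belongs to $\MPC(F)$, the set of mean-preserving contractions of $F$. The sender's \emph{commitment payoff} is $\max_{G\in\MPC(F)}\int v\dd G$.

\section{Equilibrium Analysis}\label{sec:analysis}

A \emph{partition} is a family $\mathcal B=\{B_i\}_{i\in N}$ of closed sets that cover $[0,1]$ and have null overlaps. Null cells are taken to be empty. A partition is \emph{obedient} if each nonempty $B_i$ has its mean in $A_i$. It is \emph{revelation-proof} if each $B_i$ is contained in
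\[
S_i=\{\omega:\vl(\omega)\le u_i\},
\]
which here equals $[0,\gamma_{i+1}]$. A partition with both properties is an \emph{equilibrium partition}: there is an equilibrium in which the types in $B_i$ send $B_i$ and the receiver takes action $i$ (Lemma~\ref{lem:eq}). A partition is \emph{laminar} if there are closed intervals $J_i$, possibly empty, such that\footnote{This is equivalent to the definition in STZ. Under either definition, induction gives $\bigcup_{k\le i}\co(B_k)=\bigcup_{k\le i}B_k$, and one can take $J_i=\co(B_i)$.}
\begin{equation}\label{eq:laminar}
B_i=\cl\bigl(J_i\setminus(B_1\cup\dots\cup B_{i-1})\bigr)\qquad\text{for all }i\in N.
\end{equation}

\subsubsection*{Equilibrium Outcome Set}

\begin{theorem}\label{thm:outcomes}
\leavevmode
\begin{enumerate}
\item A distribution $G$ is the PMD of an equilibrium if and only if $G\in\MPC(F)$ and
\begin{equation}\label{eq:pmd}
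\int_{[s,t)}(x-s)\dd G(x)\le\int_s^t(\omega-s)\dd F(\omega)
\quad\text{for all }t\in\{\gamma_2,\dots,\gamma_n\},\ s\in[0,t].
\end{equation}
In every equilibrium the receiver almost surely takes her highest optimal action, so the sender's payoff is $\int v\dd G$.
\item A probability vector $q$ is the action distribution of an equilibrium if and only if, for all $1\le j\le k\le n$, the sum $q_{jk}=q_j+\dots+q_k$ satisfies
\begin{equation}\label{eq:blocks}
q_{jk}\le F(\gamma_{k+1})
\qquad\text{and}\qquad
\sum_{i=j}^kq_i\gamma_i\le\int_{F(\gamma_{k+1})-q_{jk}}^{F(\gamma_{k+1})}F^{-1}(z)\dd z .
\end{equation}
\item Each such $q$ is induced by the following laminar equilibrium partition. For $i=1,\dots,n$ in turn, let $J_i$ in \eqref{eq:laminar} be the lowest interval for which $B_i$ has probability $q_i$ and mean at least $\gamma_i$, with $J_i$ empty if $q_i=0$.
\end{enumerate}
\end{theorem}

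The conditions are necessary because a type above a cutoff $t$ never induces a posterior mean below $t$. The part of $G$ below $t$ must therefore be generated from the part of the prior below $t$, and \eqref{eq:pmd} follows from Jensen's inequality.

For sufficiency, the difficulty is that all actions compete for the same low states. We serve the lowest action first and give it the lowest interval that makes it obedient. Removing this interval preserves all the remaining inequalities at once, so the procedure never gets stuck. Part (a) needs two more steps, since a type cannot mix between messages with different payoffs, and since different posterior means must be conveyed by different closed sets.

STZ observe that revelation proofness is not a moment condition. Theorem~\ref{thm:outcomes} shows that its restrictions on the PMD are nevertheless exactly a family of moment inequalities. These do not involve $u$. They describe a convex set, and they determine the equilibrium payoffs of both players.

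\subsubsection*{Equilibrium Payoff Set}

The integral in \eqref{eq:blocks} is concave in $q_{jk}$, so the equilibrium action distributions form a compact convex set. The sender's payoffs therefore form an interval $[\Vl,\Vh]$, and each comes from a laminar partition. The constraints $q_{1k}\le F(\gamma_{k+1})$ show that the worst distribution is $q_i=\mu_F(A_i)$. At that distribution the second inequality in \eqref{eq:blocks} is always strict, so some probability can be moved from action $1$ to action $n$, and $\Vh>\Vl$. This is Theorem~1 of STZ.

To compute $\Vh$, attach to each $\lambda\in\mathbb R_+^n$ the lines and the price function
\[
\ell_i(\omega)=u_i+\lambda_i(\omega-\gamma_i),
\qquad
p_\lambda(\omega)=\max_{i:\ \omega\le\gamma_{i+1}}\ell_i(\omega).
\]
We say that $\lambda$ \emph{supports} a partition if, for each nonempty $B_i$, we have $\ell_i=p_\lambda$ almost everywhere on $B_i$, and either $\lambda_i=0$ or $B_i$ has mean $\gamma_i$.

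\begin{theorem}\label{thm:dual}
The sender's highest equilibrium payoff is
\[
\Vh=\min_{\lambda\in\mathbb R^n_+}\int_0^1p_\lambda\dd F .
\]
An equilibrium partition is sender-preferred if and only if some $\lambda\in\mathbb R^n_+$ supports it. In that case every minimizer supports it.
\end{theorem}

Here $\lambda_i$ is the shadow price of obedience for action $i$. Each state goes to the action that values it most, among the actions from which that type would not deviate.

\subsubsection*{Sender-Preferred Equilibrium}

Following STZ, call the environment \emph{generic} if no three of the points $(\gamma_i,u_i)$ are collinear. A \emph{gap} of $B_i$ is a connected component of $\co(B_i)\setminus B_i$.

\begin{theorem}\label{thm:structure}
\leavevmode
\begin{enumerate}
\item In a generic environment, all sender-preferred equilibria have the same action distribution, and there is exactly one sender-preferred laminar equilibrium partition. In it, each $B_i$ has at most one gap whose right endpoint is not a cutoff.
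\item In every environment, there is a sender-preferred laminar equilibrium partition in which $B_1$ and $B_2$ are intervals and each $B_i$ is a union of at most $\lfloor i/2\rfloor+1$ intervals.
\item For every $n\ge3$, there is a generic environment with a uniform prior in which the cell $B_n$ of this partition has exactly $\lfloor n/2\rfloor+1$ components.
\end{enumerate}
\end{theorem}

A gap of $B_i$ opens where the line of a lower action $k$ overtakes $\ell_i$. Two lines cross only once, so the gap can close only at $\gamma_{k+1}$, where action $k$ stops being revelation-proof. Action $k+1$ then cannot appear in a later gap, because its cell would need states below $\gamma_{k+1}$. Each gap thus uses up two actions. The one exception occurs when $\ell_k$ and $\ell_i$ coincide.

\section{How Much Can Be Withheld?}\label{sec:least}

\subsection{The Least Informative Equilibrium}

Consider the following \emph{peeling procedure}. Set $h_{n+1}=0$, and take $i=n,n-1,\dots$ in turn.
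\begin{itemize}
\item If $[h_{i+1},\gamma_{i+1}]$ has mean at least $\gamma_i$, let $B_i^*$ be this interval, set $j=i$, and stop.
\item Otherwise let $B_i^*=[h_{i+1},h_i]\cup A_i$, where $h_i\in(h_{i+1},\gamma_i)$ is the unique point for which this set has mean $\gamma_i$.
\end{itemize}
The procedure stops at $i=1$ at the latest. Setting $B_i^*=\varnothing$ for $i<j$ gives a laminar equilibrium partition. Let $G^*$ be its PMD. In the introductory example, $j=1$ and $(h_4,h_3,h_2)\approx(0.07,0.09,0.11)$.

\begin{theorem}\label{thm:least}
The distribution $G^*$ is a mean-preserving contraction of every equilibrium PMD.
\end{theorem}

The receiver's indirect utility is convex in the posterior mean. Her equilibrium payoffs therefore fill the interval between her payoffs under $G^*$ and under $F$. The length of that interval is the most she can gain from mandatory disclosure.

\subsection{Diminishing Returns}

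The sender has \emph{diminishing returns} if the slopes $(u_{i+1}-u_i)/(\gamma_{i+1}-\gamma_i)$ are weakly decreasing in $i$. Such a sender dislikes dispersion in the posterior mean. The partition above is not quite optimal for him, however, because it may leave slack in the obedience constraint of action $j$. Shrinking that cell gives the optimum. If $j=n$, all types pool and obtain $u_n$, so we assume $j<n$.

\begin{proposition}\label{prop:concave}
Suppose peeling stops at $j<n$. There are an interval $J\subseteq[0,\gamma_{j+1}]$ and points $0=d_{n+1}<d_n<\dots<d_{j+1}=\gamma_{j+1}$, depending only on $F$ and the cutoffs, such that:
\begin{enumerate}
\item $B_j=J$ either has mean $\gamma_j$, or starts at $0$ and has mean above $\gamma_j$;
\item $B_i=\cl([d_{i+1},d_i]\setminus J)\cup A_i$ has mean $\gamma_i$ for every $i>j$.
\end{enumerate}
These cells form a sender-preferred laminar equilibrium partition for every $u$ with diminishing returns.
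\end{proposition}

Figure~\ref{fig:ex} is an instance with $J=[0,0.2]$. STZ show that commitment has no value when payoffs are sufficiently convex. In the concave case we obtain an exact criterion.

\begin{corollary}\label{cor:commit}
Suppose the slopes $(u_{i+1}-u_i)/(\gamma_{i+1}-\gamma_i)$ are strictly decreasing. The commitment payoff is attained in equilibrium if and only if peeling stops at $j\ge n-1$.
\end{corollary}

\section{Which Assumptions Are Needed?}\label{sec:general}

We now let the action set be any compact metric space and the sender's payoff $u$ be any continuous function of the action. The receiver's payoff is continuous, is affine in $\omega$, and is a different function of $\omega$ for different actions. We call this the \emph{general game}. It includes the game of Section~\ref{sec:model} with arbitrary numbers $u_1,\dots,u_n$.

Define $v$ and $\vl$ as before. Then $v$ is upper semicontinuous and $\vl$ is lower semicontinuous. They agree outside a countable set, because the best reply is unique wherever the receiver's convex indirect utility is differentiable.

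An \emph{experiment} is a random pair $(\omega,X)$ with $\omega\sim F$ and $\E[\omega\mid X]=X$. It is \emph{revelation-proof} if $v(X)\ge v(\omega)$ almost surely. Put
\[
\Vl=\int v\dd F,\qquad
\Vh=\max\bigl\{\E[v(X)]:(\omega,X)\text{ is a revelation-proof experiment}\bigr\}.
\]
By the next theorem, this agrees with our earlier notation.

When there are $n$ actions, list them as $i_1,\dots,i_n$ in increasing order of the sender's payoff. A partition is \emph{layered} if there are intervals $J_k$ such that, up to finitely many points,
\[
B_{i_k}=(J_k\cap S_{i_k})\setminus(B_{i_1}\cup\dots\cup B_{i_{k-1}})\qquad\text{for all }k.
\]
With strictly increasing payoffs, these are the revelation-proof laminar partitions.

\begin{theorem}\label{thm:general}
\leavevmode
\begin{enumerate}
\item In the general game, the set of the sender's equilibrium payoffs contains $\Vl$ and is either $[\Vl,\Vh]$ or $[\Vl,\Vh)$.
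\item It is $[\Vl,\Vh]$ if the action set is at most countable or if $v$ is monotone.
\item In the game of Section~\ref{sec:model} with arbitrary $u_1,\dots,u_n$, every equilibrium payoff comes from a layered equilibrium partition, and
\[
\Vh=\min_{\lambda,\kappa\in\mathbb R^n_+}\int_0^1\max_{i:\ \omega\in S_i}
\bigl\{u_i+\lambda_i(\omega-\gamma_i)+\kappa_i(\gamma_{i+1}-\omega)\bigr\}\dd F(\omega).
\]
\end{enumerate}
\end{theorem}

Thus the only incentive constraint that affects the supremum of the sender's payoffs is that no type prefers to reveal himself. If $v$ is strictly increasing, this forces $X=\omega$, which is unraveling. For finitely many actions, parts (a) and (b) can also be derived by combining the characterization of \citet{tz} with purification.

\begin{proposition}\label{prop:examples}
Let the prior be uniform.
\begin{enumerate}
\item There is a game with four actions and single-peaked sender payoffs in which no sender-preferred equilibrium partition is laminar, under any ordering of the actions.
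\item There is a game with action set $[0,1]$ and a continuous single-peaked sender payoff in which no sender-preferred equilibrium exists.
\end{enumerate}
\end{proposition}

In the second example, the best revelation-proof experiment pools each type in an interval of low types with one particular high type, but only with a probability strictly between zero and one. The low type is not indifferent about being pooled, so no equilibrium reproduces this experiment.

\section{Conclusion}

In the game of STZ, the sender's lack of commitment amounts to one majorization constraint per cutoff. These constraints determine the equilibrium distributions of posterior means and actions, and hence the payoffs of both players. The description of the sender's payoff set extends to general actions and preferences, while laminarity and the existence of a best equilibrium do not. We have not found explicit inequalities like \eqref{eq:blocks} for non-monotone preferences, and we leave that question open.

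\appendix
\section{Omitted Proofs and Details}

\subsection{Preliminary Results}

The first lemma holds in the general game. Part (c) is due to \citet{tz} and is Lemma~1 of STZ in the monotone case.

\begin{lemma}\label{lem:eq}
\leavevmode
\begin{enumerate}
\item In any equilibrium, let $w$ be the sender's expected payoff from the message he sends. Almost surely, $w$ is a function of $\omega$ and $v(\omega)\le w\le v(X)$.
\item Let $(\omega,X)$ be a revelation-proof experiment with $v(X)=U(\omega)$ almost surely, for some Borel function $U$. Then some equilibrium induces the law of $(\omega,X)$ and gives the sender $\E[v(X)]$.
\item In the game of Section~\ref{sec:model} with arbitrary $u_1,\dots,u_n$, let $\mathcal B$ be an obedient and revelation-proof partition. Then in some equilibrium almost every type in $B_i$ sends $B_i$ and the receiver replies with $i$.
\end{enumerate}
\end{lemma}

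\begin{proof}
(a) A type is indifferent among the messages he uses. He can secure $\vl(\omega)$ by sending $\{\omega\}$, and $\vl(\omega)=v(\omega)$ almost surely. The upper bound holds because the receiver's reply is optimal.

For (b) and (c), say that the receiver is \emph{skeptical} after $m$ if she is certain of a state that minimizes $\vl$ on $m$ and takes a best reply worth $\min_m\vl$. Such a message gives any type $\omega\in m$ at most $\vl(\omega)$. These states and best replies, and best replies worth $v$, can be chosen in a Borel way, since they optimize semicontinuous functions over compact sets \citep{bp}.

(c) Let each type send a cell with the highest payoff among the cells that contain him. After a nonempty $B_i$, the receiver holds the belief $\mu_F(\cdot\mid B_i)$ and takes action $i$. After other messages she is skeptical. Bayes' rule holds because overlaps are null. No type gains by deviating because $B_i\subseteq S_i$.

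(b) We use the standard two-point decomposition. A law $P\ne\delta_x$ with mean $x$ is a mixture of $\delta_x$, with weight $P(\{x\})$, and of the two-point laws on $\{a,b\}$ with mean $x$, where $a<x<b$ and the mixing measure is $(b-a)P(\mathrm da)P(\mathrm db)/\int(y-x)^+\dd P(y)$. Apply this to the law of $\omega$ given $X$. We obtain random variables $a,b$ such that $a<X<b$ or $a=X=b$, $\omega\in\{a,b\}$, and $\E[\omega\mid a,X,b]=X$. Let $\sigma(\omega)$ be the conditional law of the set $\{a,X,b\}$ given $\omega$.

Given a null Borel set $Z$, call a message \emph{$Z$-admissible with center $x$} if it is $\{x\}$, or if it is $\{a,x,b\}$ with $a<x<b$, $a,b\notin Z$, and $U(a)=U(b)=v(x)$. Given $(a,X,b)$, each endpoint is the state with positive probability. Since $\omega\notin Z$ and $U(\omega)=v(X)$ almost surely, the message $\{a,X,b\}$ is almost surely $Z$-admissible. Hence all types $\omega$ outside a null Borel set $\Phi(Z)$ have the following property: $U(\omega)\ge v(\omega)$, and $\sigma(\omega)$ is concentrated on $Z$-admissible messages that contain $\omega$ and whose center $x$ satisfies $v(x)=U(\omega)$.

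Put $Z_0=\varnothing$, $Z_{k+1}=Z_k\cup\Phi(Z_k)$, and $Z=\bigcup_kZ_k$. A message is $Z$-admissible exactly when it is $Z_k$-admissible for all $k$. So every type outside the null set $Z$ has the property above for this $Z$.

Let types outside $Z$ follow $\sigma$, and let types in $Z$ send $\{\omega\}$. After a $Z$-admissible message with center $x$, the receiver holds the belief on its endpoints that has mean $x$ and takes a best reply worth $v(x)$. Otherwise she is skeptical. Bayes' rule holds because the message determines $(a,X,b)$ and $Z$ is null. A message gives type $\omega$ at most $v(\omega)$, unless it is an admissible triple with endpoint $\omega$. In that case $\omega\notin Z$ and the message gives $U(\omega)$. Types in $Z$ obtain $v(\omega)$ and the others obtain $U(\omega)\ge v(\omega)$, so no type gains by deviating.
\end{proof}

For a finite measure $\rho$ on $[0,1]$, let $|\rho|$ be its mass and let $C_\rho(s)=\int(x-s)^+\dd\rho(x)$. Write $\eta\preceq\rho$ if $C_\eta\le C_\rho$ on all of $\mathbb R$. Taking $s\to-\infty$ and $s=0$ shows that $\eta$ then has a weakly smaller mass and first moment. If both are equal, we write $\eta\preceq_c\rho$; this is the convex order. Both relations are preserved by sums and weak limits. Collapsing a measure to an atom at its mean lowers it in $\preceq_c$. By the theorem of \citet{strassen}, if probability measures satisfy $\eta\preceq_c\rho$, there are $X\sim\eta$ and $Y\sim\rho$ with $\E[Y\mid X]=X$.

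A \emph{window} of an atomless measure $\rho$ is a closed interval, with mass and mean computed under $\rho$. We identify windows that agree $\rho$-almost everywhere. Among windows of a given positive mass, the mean is continuous and strictly increasing in the mass to the left of the window.

The next lemma is a one-sided version of a property of shadows of atoms \citep{bj}. We give a direct proof.

\begin{lemma}\label{lem:remove}
Let $\rho$ be atomless, $m>0$, and $m\delta_x+\eta\preceq\rho$. There is a lowest window $J$ of $\rho$ with mass $m$ and mean at least $x$, and $\eta\preceq\rho|_{J^c}$. If $m\delta_x+\eta\preceq_c\rho$, then $J$ has mean $x$ and $\eta\preceq_c\rho|_{J^c}$.
\end{lemma}

\begin{proof}
We have $m+|\eta|\le|\rho|$. The top window $[c,1]$ of mass $m$ has mean at least $x$, because $m(x-c)\le C_\rho(c)$. So a lowest such window $J=[a,b]$ exists. Either its mean is $x$, or $\rho([0,a])=0$. Let $\rho'=\rho|_{J^c}$ and $D=C_{\rho'}-C_\eta$. For $s\ge b$ we have $C_{\rho'}(s)=C_\rho(s)$, so $D(s)\ge0$.

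Suppose $J$ has mean $x$. For $s\le a$ we have $C_{\rho'}(s)=C_\rho(s)-m(x-s)\ge C_\eta(s)$. On $[a,b]$, the function $C_{\rho'}$ is affine and $C_\eta$ is convex. So $D$ is concave there and nonnegative at both ends. Hence $D\ge0$ everywhere.

Suppose $\rho([0,a])=0$. On $(-\infty,b]$, the function $C_{\rho'}$ has slope $-|\rho'|\le-|\eta|$, while $C_\eta$ has slope at least $-|\eta|$. So $D$ is weakly decreasing there, and again $D\ge0$.

Finally, suppose $m\delta_x+\eta\preceq_c\rho$. The first moment of $\rho'$ is at least that of $\eta$, so $J$ has mean at most $x$. The last claim follows.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $\rho$ be atomless, $m_1,\dots,m_L>0$, and $t_1\le\dots\le t_L$. Suppose that
\[
\sum_{l\le k}m_l\delta_{x_l}\preceq\rho|_{[0,t_k]}\qquad\text{for }k=1,\dots,L.
\]
For $l=1,\dots,L$ in turn, remove from what is left of $\rho$ its lowest window with mass $m_l$ and mean at least $x_l$. Then the $l$th window exists and can be taken inside $[0,t_l]$.
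\end{lemma}

\begin{proof}
By Lemma~\ref{lem:remove}, $\rho|_{[0,t_1]}$ has a lowest window $J\subseteq[0,t_1]$ with mass $m_1$ and mean at least $x_1$. Adding mass to the right of $t_1$ creates only higher windows. So $J$ is also the lowest such window of $\rho$ and of every $\rho|_{[0,t_k]}$. Lemma~\ref{lem:remove} now gives $\sum_{2\le l\le k}m_l\delta_{x_l}\preceq\rho|_{[0,t_k]\setminus J}$ for every $k\ge2$. The claim follows by induction on $L$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:analysis}}

\subsubsection{Proof of Theorem~\ref{thm:outcomes}}

\paragraph{Necessity in part (a).} Fix an equilibrium and a cutoff $t=\gamma_{k+1}<1$. The event $\{w<u_{k+1}\}$ is determined by the message. On this event $\omega<t$ almost surely, by Lemma~\ref{lem:eq}(a), and hence $X<t$ almost surely. Conversely, $X<t$ implies $w\le u_k$. Up to null sets, therefore,
\begin{equation}\label{eq:below}
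\{w<u_{k+1}\}=\{X<\gamma_{k+1}\}\subseteq\{\omega<\gamma_{k+1}\}.
\end{equation}
The equality shows that the receiver almost surely takes her highest optimal action. Jensen's inequality and the inclusion give, for every real $s$,
\begin{equation}\label{eq:jensen}
\E\bigl[(X-s)^+\mathbf 1_{X<t}\bigr]\le\E\bigl[(\omega-s)^+\mathbf 1_{X<t}\bigr]\le\E\bigl[(\omega-s)^+\mathbf 1_{\omega<t}\bigr].
\end{equation}
This contains \eqref{eq:pmd}.

\paragraph{Parts (b) and (c).} We first show that the system \eqref{eq:blocks} is equivalent to
\begin{equation}\label{eq:order}
\sum_{i\le k}q_i\delta_{\gamma_i}\preceq\mu_F|_{[0,\gamma_{k+1}]}\qquad\text{for all }k\in N.
\end{equation}
Fix $k$ and let $t=\gamma_{k+1}$. The sum $\sum_{i\le k}q_i(\gamma_i-s)^+$ is the largest of $0$ and the sums $\sum_{i=j}^kq_i(\gamma_i-s)$ for $j\le k$. So \eqref{eq:order} says that, for all $j\le k$,
\[
\sum_{i=j}^kq_i\gamma_i\le\inf_{s\in\mathbb R}\Bigl\{q_{jk}s+\int_0^t(\omega-s)^+\dd F\Bigr\}.
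\]
The infimum is $-\infty$ if $q_{jk}>F(t)$. Otherwise it is attained at $s=F^{-1}(F(t)-q_{jk})$ and equals the integral in \eqref{eq:blocks}. This proves the equivalence.

In an equilibrium, action $i$ is taken only when $X\ge\gamma_i$. So \eqref{eq:order} follows from \eqref{eq:below} and \eqref{eq:jensen} for $k<n$, and from $G\in\MPC(F)$ for $k=n$. Conversely, assume \eqref{eq:order}. Apply Lemma~\ref{lem:greedy} to the nonzero atoms $q_i\delta_{\gamma_i}$ with the bounds $\gamma_{i+1}$. The rule in part (c) then gives closed cells $B_i\subseteq[0,\gamma_{i+1}]$ with probability $q_i$ and mean at least $\gamma_i$. Their union is closed and has probability one, so it is $[0,1]$. They form an obedient and revelation-proof laminar partition, and Lemma~\ref{lem:eq}(c) applies.

\paragraph{Sufficiency in part (a).} Let $G\in\MPC(F)$ satisfy \eqref{eq:pmd}. Let $G_i$ be its restriction to $[\gamma_i,\gamma_{i+1})$, with the last interval closed. For an interior cutoff $t$, the convex order gives $\int_{[0,t)}(t-x)\dd G\le\int_0^t(t-\omega)\dd F$. Adding \eqref{eq:pmd} at $s=0$ shows that $G$ puts mass at most $F(t)$ on $[0,t)$. So \eqref{eq:pmd} extends to $s<0$, and
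\begin{equation}\label{eq:Gorder}
G_1+\dots+G_k\preceq\mu_F|_{[0,\gamma_{k+1}]}\qquad\text{for all }k\in N.
\end{equation}

\emph{Step 1: splitting the prior.} Divide each $[\gamma_i,\gamma_{i+1})$ into $L$ equal intervals. Collapse $G_i$ on each of them to an atom at its mean, and call the result $G_i^L$. Give the atoms of $G_i^L$ the bound $\gamma_{i+1}$. By \eqref{eq:Gorder}, Lemma~\ref{lem:greedy} applies. Let $\nu_i^L$ be the part of $\mu_F$ that is removed for the atoms of $G_i^L$. Then $\sum_i\nu_i^L=\mu_F$, the measure $\nu_i^L$ is carried by $[0,\gamma_{i+1}]$, and $G_i^L\preceq\nu_i^L$.

Let $L\to\infty$ along a subsequence on which each $\nu_i^L$ converges weakly to some $\nu_i$. Then $\sum_i\nu_i=\mu_F$, the measure $\nu_i$ is carried by $[0,\gamma_{i+1}]$, and $G_i\preceq\nu_i$. Since $G$ and $\mu_F$ have the same mass and first moment, $G_i\preceq_c\nu_i$ for every $i$.

\emph{Step 2: making the action a function of the state.} Fix $k$. We have $\mu_F|_{A_k}=\sum_{i\ge k}\nu_i|_{A_k}$. Collapse each term with $i>k$ to an atom, and remove these atoms one at a time by Lemma~\ref{lem:remove}. This splits $A_k$ into Borel sets $W_{ik}$, $i\ge k$. For $i>k$, the set $W_{ik}$ has the mass and first moment of $\nu_i|_{A_k}$. The remainder satisfies $\nu_k|_{A_k}\preceq_c\mu_F|_{W_{kk}}$.

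Let $W_i=\bigcup_{k\le i}W_{ik}$ and $\rho_i=\mu_F|_{W_i}$. Then $\rho_i$ has the mass and first moment of $\nu_i$, and hence of $G_i$. For $s\ge\gamma_i$, only states in $A_i$ contribute to $C_{\rho_i}(s)$ and $C_{\nu_i}(s)$, so $C_{\rho_i}(s)\ge C_{\nu_i}(s)\ge C_{G_i}(s)$. For $s<\gamma_i$,
\[
C_{G_i}(s)=\int(x-s)\dd G_i=\int(\omega-s)\dd\rho_i\le C_{\rho_i}(s).
\]
Thus $G_i\preceq_c\rho_i$.

\emph{Step 3: the equilibrium.} Apply Strassen's theorem to each nonzero pair $(G_i,\rho_i)$. This gives an experiment with $X\sim G$ in which $v(X)=u_i$ almost surely on $\{\omega\in W_i\}$. It is revelation-proof because $W_i\subseteq[0,\gamma_{i+1}]$. Lemma~\ref{lem:eq}(b) completes the proof. \qed

\subsubsection{Proof of Theorem~\ref{thm:dual}}

An \emph{assignment} is a family of Borel functions $\pi_i\ge0$ such that, almost everywhere, $\sum_i\pi_i=1$ and $\pi_i=0$ outside $S_i$. Put $q_i=\int\pi_i\dd F$ and $y_i=\int\omega\pi_i\dd F$. The assignment is \emph{obedient} if $\gamma_iq_i\le y_i\le\gamma_{i+1}q_i$ for all $i$. Since $S_i=[0,\gamma_{i+1}]$, the upper bounds hold automatically.

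By \eqref{eq:below} and the receiver's optimality, the conditional action probabilities of any equilibrium form an obedient assignment. Conversely, an obedient assignment satisfies
\[
\sum_{i\le k}q_i\delta_{\gamma_i}\preceq\sum_{i\le k}\pi_i\mu_F\preceq\mu_F|_{[0,\gamma_{k+1}]},
\]
so $q$ is an equilibrium action distribution by \eqref{eq:order}. Hence $\Vh$ is the maximum of $\sum_iu_iq_i$ over obedient assignments. For any such assignment and any $\lambda\in\mathbb R^n_+$,
\begin{equation}\label{eq:weak}
\sum_iu_iq_i\le\sum_i\bigl[u_iq_i+\lambda_i(y_i-\gamma_iq_i)\bigr]=\sum_i\int\ell_i\pi_i\dd F\le\int p_\lambda\dd F .
\end{equation}
The last term is the maximum of the Lagrangian over all assignments, obedient or not. The vectors $(q,y)$ of assignments form a bounded convex set, and $\pi_i=\mathbf 1_{A_i}$ satisfies every obedience constraint strictly. By Lagrangian duality under Slater's condition \citep[Theorem~28.2]{rockafellar}, some $\lambda\in\mathbb R^n_+$ has $\int p_\lambda\dd F=\Vh$. Finally, $\lambda$ supports an equilibrium partition exactly when both inequalities in \eqref{eq:weak} are equalities for $\pi_i=\mathbf 1_{B_i}$. \qed

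\subsubsection{Proof of Theorem~\ref{thm:structure}}

\paragraph{Part (a).} Let the environment be generic, and fix a minimizer $\lambda$. Group together the actions whose lines coincide. Since $\ell_i$ passes through $(\gamma_i,u_i)$, each group has at most two members, and the line of a pair has a positive slope.

In a sender-preferred equilibrium, \eqref{eq:weak} holds with equality. So $\pi_i(\omega)>0$ implies $\ell_i(\omega)=p_\lambda(\omega)$ almost everywhere. Distinct lines meet at most once, so the set of states assigned to each group is determined up to a null set. This determines $(q_i,y_i)$ when $i$ is alone in its group. For a pair $\{k,i\}$, it determines $q_k+q_i$ and $y_k+y_i$. The positive slope forces $y_k=\gamma_kq_k$ and $y_i=\gamma_iq_i$, so $q_k$ and $q_i$ are determined as well.

Thus all sender-preferred equilibria have the same $(q,y)$. A laminar one exists by Theorem~\ref{thm:outcomes}(c). In a laminar partition, each nonempty $B_i$ is a window of the prior restricted to the complement of the earlier cells. A window is determined by its mass and mean, so uniqueness follows by induction on $i$.

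Each nonempty cell is a finite union of nondegenerate intervals. Let $(a,b)$ be a gap of $B_i$. For small $\varepsilon>0$, the intervals $(a-\varepsilon,a)$ and $(b,b+\varepsilon)$ lie in $B_i$, and $(b-\varepsilon,b)$ lies in a single cell $B_k$. We say that $k$ \emph{closes} the gap. Laminarity gives $k<i$ and $\mu_F(\co(B_k)\cap B_i)=0$, so $B_k\subseteq[a,b]$. In particular, different gaps of $B_i$ are closed by different actions.

Revelation proofness gives $b\le\gamma_{k+1}$. Since $\lambda$ supports the partition, $\ell_k\le\ell_i$ on $(a-\varepsilon,a)$ and $\ell_k\ge\ell_i$ on $(b-\varepsilon,b)$. So either $\ell_k=\ell_i$, or $\lambda_k>\lambda_i$ and $\ell_k>\ell_i$ to the right of $b$. In the second case $b=\gamma_{k+1}$, since otherwise $\ell_i<p_\lambda$ just to the right of $b$. The first case occurs for at most one $k$, hence for at most one gap.

\paragraph{Part (b).} First let the environment be generic. In both cases above $\lambda_k>0$, so $B_k$ has mean $\gamma_k$. Hence $k\ge2$ and $a<\gamma_k<b$. In particular, $B_1$ and $B_2$ have no gaps.

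Suppose $B_i$ has $r\ge2$ components, and let $k_1,\dots,k_{r-1}$ close its gaps from left to right. Each $\gamma_{k_l}$ lies in the $l$th gap, so the $k_l$ are strictly increasing. If the $l$th gap ends at $\gamma_{k_l+1}$ and is not the last, then $\gamma_{k_{l+1}}>\gamma_{k_l+1}$, so $k_{l+1}\ge k_l+2$. This applies to all but at most one $l\le r-2$. Therefore
\[
i-1\ge k_{r-1}\ge2+2(r-2)-1,
\]
which gives $r\le\lfloor i/2\rfloor+1$.

For arbitrary $u$, take generic strictly increasing payoffs $u^L\to u$, with sender-preferred laminar partitions $\mathcal B^L$. Pass to a subsequence on which each cell has a constant number of components and all their endpoints converge. Let $\mathcal B$ be given by \eqref{eq:laminar}, where $J_i$ is the limit of $\co(B_i^L)$, or is empty if that limit is empty or a point. Then $\mu_F(B_i^L\triangle B_i)\to0$. So $\mathcal B$ is an obedient and revelation-proof laminar partition with the same bounds on the number of intervals. It is optimal for $u$, because the set of equilibrium action distributions does not depend on the payoffs.

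\paragraph{Part (c).} Let $T$ consist of those numbers $n-1,n-3,\dots$ that are at least $2$, and let $K=T\cup\{2\}$. Then $|K|=\lfloor n/2\rfloor$. Fix strictly increasing cutoffs $\gamma_k\in(2/5,1/2)$ for $k\in K\setminus\{n-1\}$. For small $\varepsilon>0$, put $\gamma_{n-1}=3/5-\varepsilon$ and $\gamma_{k+1}=\gamma_k+\varepsilon$ for all $k\in T$. This defines all the cutoffs, and $\gamma_n=3/5$.

Let $B_1=[0,d]$ and $B_k=[\gamma_k-\varepsilon,\gamma_k+\varepsilon]$ for $k\in K$. Let $B_n$ be the closure of the remaining states, and leave the other cells empty. As $\varepsilon\to0$, the mean of $B_n$ tends to $(1+d)/2$. So for small $\varepsilon$, some $d\in(1/10,3/10)$ makes that mean $3/5$. We obtain a laminar equilibrium partition in which $B_n$ has $|K|+1$ components.

Define $u_i=\ell_i(\gamma_i)$ from the lines
\begin{align*}
\ell_1(\omega)&=0, &\ell_k(\omega)&=\omega-d+\theta_k(\omega-\gamma_k+\varepsilon)&&(k\in T),\\
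\ell_n(\omega)&=\omega-d, &\ell_{k+1}(\omega)&=\omega-d-\theta_{k+1}\varepsilon&&(k\in T\setminus\{n-1\}),
\end{align*}
with $\ell_2=\ell_n$ if $n$ is even, and with all $\theta_i\in(0,1/2)$. For small $\varepsilon$ the $u_i$ are strictly increasing. The only points $(\gamma_i,u_i)$ without a free parameter have $i=1$, $i=n$, or, for even $n$, $i=2$. These three are not collinear because $d>0$. So almost every choice of the $\theta_i$ is generic.

For $k\in T$, the line $\ell_k$ exceeds $\ell_n$ within $[0,\gamma_{k+1}]$ exactly on $(\gamma_k-\varepsilon,\gamma_k+\varepsilon]$. The line $\ell_1$ exceeds $\ell_n$ exactly on $[0,d)$. No other line exceeds $\ell_n$. So the slopes support the partition, which is sender-preferred by Theorem~\ref{thm:dual}. By part (a), it is the only laminar one. \qed

\subsection{Proofs for Section~\ref{sec:least}}

\subsubsection{Proof of Theorem~\ref{thm:least}}

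Fix an equilibrium. Let $C(s)=\E[(X-s)^+]$ and $C^*=C_{G^*}$. The two distributions have the same mean, so it suffices to show that $C\ge C^*$. Let $x_i$ be the mean of $B_i^*$, so that $x_i=\gamma_i$ for $i>j$. For $s\le x_j$ we have $C^*(s)=\E[\omega]-s\le C(s)$. For $s\ge x_n$ we have $C^*(s)=0$.

We treat the intervals $[x_{k-1},\gamma_k]$, $j<k\le n$, by downward induction on $k$. Let $s$ lie in such an interval, and assume $C(\gamma_k)\ge C^*(\gamma_k)$. Put $H=\bigcup_{i\ge k}B_i^*=[0,h_k]\cup[\gamma_k,1]$ and $E=\{X\ge\gamma_k\}$. Then
\begin{align*}
C^*(s)&=C^*(\gamma_k)+(\gamma_k-s)\mu_F(H)=\int_H(\omega-s)\dd F,\\
C(s)\ge\E[(X-s)\mathbf 1_E]&=C(\gamma_k)+(\gamma_k-s)\Pr(E)=\E[(\omega-s)\mathbf 1_E].
\end{align*}
If $\Pr(E)\ge\mu_F(H)$, the middle expressions give $C(s)\ge C^*(s)$.

Suppose $\Pr(E)<\mu_F(H)$. By \eqref{eq:below}, $E$ contains $\{\omega\ge\gamma_k\}$ up to a null set. So the rest of $E$ has probability $F(h)$ for some $h<h_k$. Among events of that probability, the integral of $\omega-s$ is smallest on $\{\omega\le h\}$. Also $h_k\le h_{j+1}\le x_j\le s$. Hence
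\[
\E[(\omega-s)\mathbf 1_E]\ge\int_{[0,h]\cup[\gamma_k,1]}(\omega-s)\dd F\ge\int_H(\omega-s)\dd F=C^*(s).
\]
This completes the induction. \qed

\subsubsection{Proof of Proposition~\ref{prop:concave}}

\paragraph{Existence.} Let $q^*=\mu_F(B_j^*)$. For $q\in(0,q^*]$, let $J(q)$ be the lowest interval with probability $q$ and mean at least $\gamma_j$. It lies in $[0,\gamma_{j+1}]$, because the top part of $B_j^*$ with probability $q$ has mean at least $\gamma_j$. Its endpoints are continuous in $q$. Put $J(0)=\varnothing$.

Let $Q_q$ be the quantile function of $\mu_F$ restricted to $[0,\gamma_{j+1}]\setminus J(q)$. It is defined on $[0,F(\gamma_{j+1})-q]$, and we extend it by $0$ to the right. Set $z_{n+1}(q)=0$ and define $z_n(q)<\dots<z_{j+1}(q)$ by
\[
\int_{z_{i+1}(q)}^{z_i(q)}\bigl(\gamma_i-Q_q(z)\bigr)\dd z=\int_{A_i}(\omega-\gamma_i)\dd F .
\]
The integral of $\gamma_i-Q_q$ from $0$ to $z$ is continuous in $(q,z)$, and is strictly increasing and unbounded in $z$. So each $z_i(q)$ is well defined and continuous.

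At $q=0$ we have $z_i=F(h_i)$, so $z_{j+1}(0)<F(\gamma_{j+1})$. At $q=q^*$ we have $Q_q\ge F^{-1}$ on $[0,F(h_{j+1})]$. Downward induction then gives $z_i(q^*)\ge F(h_i)$, and so $z_{j+1}(q^*)\ge F(\gamma_{j+1})-q^*$. Hence $z_{j+1}(q)=F(\gamma_{j+1})-q$ for some $q\in(0,q^*]$.

Take $J=J(q)$. For $j+1<i\le n$, let $d_i=Q_q(z_i(q))$, which is not in the interior of $J$. Then (a) and (b) hold. The partition is obedient and revelation-proof. It is laminar, with $J_i=[d_{i+1},\gamma_{i+1}]$ for $i>j$.

\paragraph{Optimality.} Let $\hat u$ be the piecewise linear interpolation of the points $(\gamma_i,u_i)$. It is increasing and concave. Choose $m>j$ with $J\subseteq[d_{m+1},d_m]$. If $J$ has mean $\gamma_j$ (Case~1), put $y=\gamma_j$. Otherwise (Case~2) $J$ starts at $0$, so $m=n$, and we put $y=\max J$. In both cases $y\in J$ and $\gamma_j\le y<\gamma_{j+1}$.

We now choose a line $\ell_i$ through each point $(\gamma_i,u_i)$ and write $\lambda_i$ for its slope. Let $\ell_m$ pass through $(y,u_j)$. The other lines with $i>j$ are determined by requiring that $\ell_i$ and $\ell_{i+1}$ meet at $d_{i+1}$. Let $\ell_j=\ell_m$ in Case~1 and $\ell_j\equiv u_j$ in Case~2. For $i<j$, let $\ell_i$ be parallel to $\ell_j$. We claim that
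\begin{equation}\label{eq:slopes}
\lambda_{j+1}\ge\dots\ge\lambda_n>0 .
\end{equation}

Clearly $\lambda_m>0$. Let $i>m$, and suppose $\ell_{i-1}(y)\le u_j$, which holds for $i-1=m$. The concave function $\hat u-\ell_{i-1}$ is nonnegative at $y$ and zero at $\gamma_{i-1}>y$. So it is nonpositive at $\gamma_i$, which gives $\lambda_i\le\lambda_{i-1}$. Since $d_i\le y$, we get $\ell_i(y)\le\ell_{i-1}(y)\le u_j<u_i$. So $\lambda_i>0$, and the induction continues.

Let $j<i<m$, and suppose $\ell_{i+1}\le\hat u$ on $[d_{i+1},\gamma_{i+1}]$. This holds for $i+1=m$, because $\ell_m\le\hat u$ on $[y,\gamma_m]$ and $y\le d_m$. Then $\ell_{i+1}(\gamma_i)\le u_i$, which gives $\lambda_i\ge\lambda_{i+1}$. Moreover, $\ell_i\le\hat u$ at $d_{i+1}$ and at $\gamma_i$, and hence on $[d_i,\gamma_i]$. This proves \eqref{eq:slopes}.

By \eqref{eq:slopes}, $\ell_i$ is the highest of $\ell_{j+1},\dots,\ell_n$ on $[d_{i+1},d_i]$, and $\ell_{j+1}\ge\dots\ge\ell_n$ to the right of $\gamma_{j+1}$. In Case~1, $\ell_j$ coincides with $\ell_m$. In Case~2, $\ell_j$ lies above $\ell_n$ on $J$ and below it elsewhere. For $i<j$ we have $\ell_i\le\ell_j$, by concavity of $\hat u$ in Case~1 and because $u_i<u_j$ in Case~2. Hence $\ell_i=p_\lambda$ almost everywhere on each $B_i$. The only cell that can have a mean above its cutoff is $B_j$ in Case~2, and then $\lambda_j=0$. So $\lambda$ supports the partition, and Theorem~\ref{thm:dual} applies. \qed

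\subsubsection{Proof of Corollary~\ref{cor:commit}}

If $j=n$, the sender obtains $u_n$. If $j=n-1$, the lines just constructed satisfy $p_\lambda=\max_{i\in N}\ell_i$. This function is convex and is at least $v$. So $\int v\dd G\le\int p_\lambda\dd F=\Vh$ for every $G\in\MPC(F)$.

Let $j\le n-2$. In the partition of Proposition~\ref{prop:concave}, $B_j$ has its mean in $[\gamma_j,\gamma_{j+1})$ and $B_{j+2}$ has mean $\gamma_{j+2}$. A committed sender can merge small fractions of these two signals into a signal with mean $\gamma_{j+1}$. The weight $\theta$ of $B_{j+2}$ in the merged signal is at most $(\gamma_{j+1}-\gamma_j)/(\gamma_{j+2}-\gamma_j)$. The slopes are strictly decreasing, so $(1-\theta)u_j+\theta u_{j+2}<u_{j+1}$. The commitment payoff therefore exceeds $\Vh$. \qed

\subsection{Proofs for Section~\ref{sec:general}}

\subsubsection{Proof of Theorem~\ref{thm:general}}

\paragraph{Part (a).} An experiment is revelation-proof exactly when its law is carried by the closed set $\{(\omega,x):v(x)\ge\vl(\omega)\}$. These laws form a nonempty weakly compact set, and $\E[v(X)]$ is upper semicontinuous on it. So the maximum that defines $\Vh$ exists. By Lemma~\ref{lem:eq}(a), every equilibrium payoff lies in $[\Vl,\Vh]$.

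Call a revelation-proof experiment \emph{simple} if there are at most countably many points $z_1,z_2,\dots$ such that $X\in\{\omega,z_1,z_2,\dots\}$ almost surely. Full revelation is simple. Part (a) follows from the next two steps.

\emph{Step 1: if a simple experiment is worth $V$, all of $[\Vl,V]$ consists of equilibrium payoffs.} Let $\pi_k(\omega)=\Pr(X=z_k\mid\omega)$ and $\pi_0=1-\sum_{k\ge1}\pi_k$. Simple experiments with these points correspond to families $(\pi_k)_{k\ge0}$ of nonnegative functions that sum to one and satisfy, for $k\ge1$,
\[
\int(\omega-z_k)\pi_k\dd F=0\qquad\text{and}\qquad\pi_k=0\text{ a.e.\ on }\{v>v(z_k)\}.
\]
The payoff is $\int v\pi_0\dd F+\sum_{k\ge1}v(z_k)\int\pi_k\dd F$. Multiplying each $\pi_k$, $k\ge1$, by $\theta\in[0,1]$ gives a simple experiment worth $\theta V+(1-\theta)\Vl$. It therefore suffices to show that $V$ is an equilibrium payoff.

We purify as in \citet{dww}, using the extreme point argument of \citet{lindenstrauss}. Consider all such families with the same values of $\int\pi_k\dd F$ and $\int v\pi_k\dd F$ for every $k\ge0$. Since the masses sum to one, the constraint $\sum_k\pi_k=1$ can be replaced by $\sum_{k\le K}\pi_k\le1$ for all $K$. So these families form a convex set that is compact in the product of the weak topologies of $L^2(\mu_F)$. By the Krein--Milman theorem, the set has an extreme point $\pi$.

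Suppose $\pi$ is not $\{0,1\}$-valued almost everywhere. Then $\pi_k,\pi_l\ge\varepsilon$ on a non-null set, for some $k\ne l$ and $\varepsilon>0$. The prior is atomless, so this set carries a nonzero function $g$ with $|g|\le\varepsilon$ that is orthogonal to $1$, $\omega$, and $v$. Replacing $(\pi_k,\pi_l)$ by $(\pi_k\pm g,\pi_l\mp g)$ contradicts extremality. Hence $X$ is a function of $\omega$ under $\pi$, and Lemma~\ref{lem:eq}(b) applies.

\emph{Step 2: simple experiments come arbitrarily close to $\Vh$.} Let $(\omega,X)$ attain $\Vh$, and put
\[
D=\E[(\omega-X)^+\mid X]=\E[(X-\omega)^+\mid X].
\]
On $\{D=0\}$ we have $X=\omega$ almost surely. Fix $\delta\in(0,1)$, and split $[0,1]$ into finitely many disjoint intervals $I_k$ of length at most $\delta^2$. Let $z_k$ maximize $v$ on $\cl I_k$, and let $E_k=\{X\in I_k,\ D\ge2\delta\}$.

The numbers $\E[(\omega-z_k)^+\mathbf 1_{E_k}]$ and $\E[(z_k-\omega)^+\mathbf 1_{E_k}]$ are both at least $\delta\Pr(E_k)$, and they differ by at most $\delta^2\Pr(E_k)$. So we can equate them by deleting at random a fraction at most $\delta$ of the part of $E_k$ in which $\omega$ lies on one side of $z_k$. Send the signal $z_k$ on what remains of $E_k$, and reveal the state everywhere else. This experiment is simple, since $v(z_k)\ge v(X)\ge v(\omega)$ on $E_k$. Its payoff is at least
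\[
\Vh-(\max u-\min u)\bigl(\delta+\Pr(0<D<2\delta)\bigr),
\]
which tends to $\Vh$ as $\delta\to0$.

\paragraph{Part (b).} By Step~1, it suffices to make an optimal experiment simple without lowering its payoff. If the action set is at most countable, select a best reply worth $v(X)$ and merge all signals with the same selected action. Each action is optimal on an interval of means, so it remains optimal after the merged signal. The new experiment is revelation-proof, simple, and worth at least as much.

Suppose $v$ is weakly increasing; the decreasing case is symmetric. Its level sets are intervals, and at most countably many are nondegenerate. Merge the signals in each nondegenerate level set. This does not change $v(X)$. When $X$ lies in no such set, $v(\omega)\le v(X)$ implies $\omega\le X$, and then $\E[\omega\mid X]=X$ implies $\omega=X$. So the new experiment is simple.

\paragraph{Part (c).} Define assignments and obedience as in the proof of Theorem~\ref{thm:dual}. We show that every obedient assignment $\pi$ has the same $(q,y)$ as some layered partition. Put $\nu_k=\pi_{i_k}\mu_F$, $S^k=S_{i_k}$, and $S^0=\varnothing$. The sets $S^k$ are increasing in $k$, and each is a finite union of closed intervals. We construct disjoint sets $D_k\subseteq S^k$, each with the mass and first moment of $\nu_k$, such that
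\begin{equation}\label{eq:layer}
\eta_k:=\mu_F|_{S^k}-\sum_{l\le k}\nu_l\ \preceq_c\ \mu_F|_{S^k\setminus(D_1\cup\dots\cup D_k)} .
\end{equation}
Here $\eta_k$ is a nonnegative measure, because $\nu_1,\dots,\nu_k$ are carried by $S^k$.

For $k=0$, both sides of \eqref{eq:layer} vanish. Suppose it holds for $k-1$, and add $\mu_F|_{S^k\setminus S^{k-1}}$ to both sides. We get
\[
\nu_k+\eta_k\preceq_c\mu_F|_{R},\qquad\text{where }R=S^k\setminus(D_1\cup\dots\cup D_{k-1}).
\]
If $\nu_k=0$, take $D_k=\varnothing$. Otherwise collapse $\nu_k$ to an atom. Lemma~\ref{lem:remove} gives a window $J_k$ such that $D_k=J_k\cap R$ has the required mass and mean and satisfies \eqref{eq:layer}. The closures of the interiors of the $D_k$ form an obedient and revelation-proof layered partition. By Lemma~\ref{lem:eq}(c), its payoff is an equilibrium payoff.

An optimal experiment, followed by a best reply worth $v(X)$, gives an obedient assignment worth $\Vh$. Its convex combinations with $(\mathbf 1_{A_i})_{i\in N}$ give every value in $[\Vl,\Vh]$. This proves the first claim and shows that $\Vh$ is the maximum over obedient assignments. The formula follows as in the proof of Theorem~\ref{thm:dual}, with multipliers $\kappa_i$ on the constraints $y_i\le\gamma_{i+1}q_i$. \qed

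\subsubsection{Proof of Proposition~\ref{prop:examples}}

\paragraph{Part (a).} Rescale the state space to $[0,32]$. Let the interior cutoffs be $16,19,27$, and let $u=(0,15,17,0)$. Then $S_1=S_4=[0,16]\cup[27,32]$, $S_2=[0,19]\cup[27,32]$, and $S_3=[0,32]$. The sets
\[
B_1=[0,2],\qquad B_2=[4,19]\cup[27,32],\qquad B_3=[2,4]\cup[19,27],\qquad B_4=\varnothing
\]
form an equilibrium partition in which $B_2$ has mean $16$ and $B_3$ has mean $19$.

Take $\ell_1=\ell_4=0$, $\ell_2(\omega)=15+\frac{13}{12}(\omega-16)$, and $\ell_3(\omega)=17+(\omega-19)$. The line $\ell_3$ crosses zero at $2$, and $\ell_2$ crosses $\ell_3$ from below at $4$. So on the interior of each $B_i$, the line $\ell_i$ is the highest among the lines $\ell_k$ with $\omega\in S_k$. On the interiors of $B_2$ and $B_3$ it is strictly highest, and on the interior of $B_1$ both $\ell_2$ and $\ell_3$ are negative. By \eqref{eq:weak}, with the maximum in $p_\lambda$ taken over $\{k:\omega\in S_k\}$, the partition is sender-preferred. Moreover, every sender-preferred partition has the same cells $B_2$ and $B_3$ up to null sets. The convex hull of each of these cells contains a non-null part of the other. This is incompatible with \eqref{eq:laminar} under any ordering.

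\paragraph{Part (b).} Let the receiver choose $a\in[0,1]$ to maximize $2a\omega-a^2$ in expectation. Her action is then her posterior mean, so $v=u$. Let
\[
v(x)=\begin{cases}x^2&\text{if }x\le0.9,\\ 0.86-|x-0.95|&\text{if }x\ge0.9.\end{cases}
\]
For $x\le0.95$, put $g(x)=x-\sqrt{x^2-v(x)}$ and $\ell_x(\omega)=2g(x)\omega-g(x)^2$. This line is tangent to the parabola $\omega^2$ at $g(x)$, and $\ell_x(x)=v(x)$. We have $g(x)=x$ for $x\le0.9$. On $(0.9,0.95]$ we have $g>1/2$ and
\begin{equation}\label{eq:g}
g'(x)=-\frac{2g(x)-1}{2(x-g(x))}<0 .
\end{equation}
So $g$ decreases there from $0.9$ to $g(0.95)>0.7$. For $x>0.95$, let $\ell_x$ be the line through $(x,v(x))$ that is parallel to $\ell_{1.9-x}$. Define $p(\omega)=v(\omega)$ for $\omega\le0.95$ and $p(\omega)=\ell_{1.9-\omega}(\omega)$ for $\omega\ge0.95$.

We claim that $v(\omega)\le v(x)$ implies $\ell_x(\omega)\le p(\omega)$, with equality exactly when
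\begin{equation}\label{eq:contact}
x\le0.95\qquad\text{and}\qquad\omega\in\{g(x),\,x,\,1.9-x\}.
\end{equation}
For $x<0.9$, we have $\omega\le x$, and the claim follows from tangency. For $x\in[0.9,0.95]$, there are three ranges of $\omega$.
\begin{itemize}
\item On $[0,0.9]$, the claim again follows from tangency.
\item On $[0.9,x]$, the function $p$ has slope $1$, the line $\ell_x$ has slope $2g(x)>1$, and the two agree at $x$.
\item On $[1.9-x,1]$, there is equality at the left endpoint. For larger $\omega$ we have $g(x)<g(1.9-\omega)<\omega$, and $2g\omega-g^2$ is strictly increasing in $g$ for $g<\omega$.
\end{itemize}
For $x>0.95$, we have $v(x)=v(1.9-x)$, and $\ell_x$ lies strictly below $\ell_{1.9-x}$. This proves the claim.

Every revelation-proof experiment therefore satisfies $\E[v(X)]=\E[\ell_X(\omega)]\le\int p\dd F$, with equality exactly when \eqref{eq:contact} holds almost surely. Under \eqref{eq:contact}, a state above $0.95$ has $X=1.9-\omega$. A state $g(x)$ with $x\in(0.9,0.95)$ has $X=x$ with some probability $\theta(x)$, and has $X=\omega$ otherwise. Almost all other states have $X=\omega$. Since the prior is uniform, the condition $\E[\omega\mid X]=X$ becomes
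\[
\theta(x)\,|g'(x)|\,(x-g(x))=1.9-2x\qquad\text{for almost every }x\in(0.9,0.95).
\]
By \eqref{eq:g}, this means that $\theta(x)=2(1.9-2x)/(2g(x)-1)$, which lies in $(0,1/2)$.

Hence $\Vh=\int p\dd F$, and the law of an optimal experiment is unique. Under that law, almost every state $g(x)$ receives two different payoffs, $v(x)>0.81$ and $g(x)^2<0.81$, each with positive probability. By Lemma~\ref{lem:eq}(a), an equilibrium worth $\Vh$ would induce an optimal experiment in which $v(X)=w$ is a function of $\omega$. So no such equilibrium exists. By Theorem~\ref{thm:general}(a), the payoff set is $[\Vl,\Vh)$. \qed

\end{document}
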